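\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title{Coprime matchings of short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomerance showed that two intervals in $[n]$ of length $2m$ have a coprime
matching if $m>c(\log n)^2$. We treat much shorter intervals.
For $m=\log n/(\log\log n)^{1-\epsilon}$, any two can be matched with at most
$2/\epsilon+O(\log^*n)$ pairs failing to be coprime, and the term $2/\epsilon$
is best possible. We also show that $2m\sim e^\gamma\log n/\log\log n$
is the sharp threshold for almost every interval to have a coprime matching
with every interval in $[n]$ of its length, and we find the limit law at the
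transition.
\end{abstract}

\maketitle

\section{Introduction}

Let $I,J$ be intervals of the same length in $[n]=\{1,2,\dots,n\}$.
A coprime matching of $I$ and $J$ is a bijection under which each number is
coprime to its image. To keep the even numbers from being in the majority, we
take the length to be even, say $2m$. The even members of each interval then use
up the odd members of the other. So let us call two integers {\it partners}
if they are coprime and of opposite parity. The simplest way for a coprime
matching to fail to exist is for a member of one interval to have no partner
in the other.

Pomerance and Selfridge \cite{PS} proved that an interval starting at 1 has a
coprime matching with every interval of its length. For two arbitrary
intervals in $[n]$, Bohman and Peng \cite{BP} showed that
$m>\exp(C(\log\log n)^2)$ suffices, and Pomerance \cite{P} improved this as
follows.

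\medskip
\noindent{\bf Theorem A}. {\it For a suitable constant $c$ and all large $n$,
any two intervals in $[n]$ of length $2m$, with $m>c(\log n)^2$, have a coprime
matching.}
\medskip

(Both \cite{BP} and \cite{P} give applications to the lonely runner conjecture.
These have since been surpassed by other methods; see \cite{Pe}.)

As it stands, Theorem A is false for $m$ of order $\log n$: by the
known lower bounds for the Jacobsthal function, such as that of \cite{F}, some
number in $[n]$ has a common factor with each member of some interval of this
length. In this note we ask how badly and how often the theorem fails
for short intervals. Our first result says that it hardly fails at all, even for
$m$ well below $\log n$.

Write $\log_k$ for the $k$-fold iterated logarithm and $\log^*n$ for the least
$k$ with $\log_kn\le1$. Let $D(n,m)$ be the least $D$ such that any two
intervals in $[n]$ of length $2m$ have a bijection in which all but at most $D$
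pairs are coprime.

\begin{theorem}
\label{thm:main}
There is a constant $c$ such that the following holds for all large $n$.
Let $m\le n/2$ satisfy
\[
m=\frac{\log n}{(\log_2n)^{1-\epsilon}},\qquad\epsilon\ge(\log_3n)^{-1/3},
\]
and put $K=1/\epsilon+\log^*n+c$. Then
\[
2/\epsilon-4\le D(n,m)\le 2K.
\]
Moreover, two intervals in $[n]$ of length $2m$ have a coprime matching
if and only if, for each $k\le K$, any $k$ members of either interval have
between them at least $k$ partners in the other.
\end{theorem}

Here $\epsilon$ may be large, so $D(n,m)=2/\epsilon+O(\log^*n)$ for all $m$
from $\log n/(\log_2n)^{1-o(1)}$, as specified in the theorem, up to $n/2$.
For comparison, the best condition we know of that guarantees even one coprime
pair in $I\times J$ is $m>C\log n/\log_2n$, due to Erd\H os \cite{E}.

Theorem \ref{thm:main} contains Theorem A. Let $h(k)$ be the least $h$
such that any $h$ consecutive integers include one coprime to any given number
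with at most $k$ prime factors. By the Chinese remainder theorem, a number with at
most $k$ prime factors has at least $K$ partners in each interval of length
$2m$ once $m\ge h(k+\lceil K\rceil)$. Since we may take $k\ll\log n/\log_2n$,
Iwaniec's bound $h(k)\ll(k\log k)^2$ from \cite{I} gives Theorem A.
The bound $h(k)\ll k^2/(\log_23k)^2$ of the recent preprint \cite{O} likewise
gives it for $m>c(\log n/(\log_2n\log_3n))^2$. The proof of Theorem
\ref{thm:main} uses neither bound.

Now suppose that no exceptional pairs are allowed. Call an interval
$I\subset[n]$ {\it universal} if it has a coprime matching with every interval
in $[n]$ of its length, and let $U(n,m)$ be the proportion of the intervals of
length $2m$ that are universal. We show that $U(n,m)$ jumps from $o(1)$ to
$1-o(1)$ at
\[
2m\sim e^\gamma\frac{\log n}{\log_2n},
\]
where $\gamma$ is Euler's constant. To describe the transition, let $\Lambda$
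have the Landau distribution. This is the continuous distribution on $\mathbb R$
with $\EE\,e^{-\theta\Lambda}=\theta^\theta$ for ${\rm Re}\,\theta\ge0$.

\begin{theorem}
\label{thm:univ}
Define $x$ by
\[
2m=\frac{e^\gamma\log n}{\log_2n-2\log_3n+1-\gamma+x}.
\]
Then $U(n,m)=\PP(\Lambda>x)^2+o(1)$ as $n\to\infty$, uniformly for
$1\le m\le n/2$.
\end{theorem}

If we ask only that each $I$ be matched with most $J$, the threshold drops
by another logarithm.

\begin{theorem}
\label{thm:most}
Let $n\to\infty$ and $m\le n/2$. If $m/\log_2n\to\infty$, then every interval
$I\subset[n]$ of length $2m$ has a coprime matching with a proportion $1-o(1)$
of the intervals in $[n]$ of that length, uniformly in $I$. If $m/\log_2n\to0$,
then for some $I$ the proportion is $o(1)$.
\end{theorem}

We have not been able to remove the term $\log^*n$ from Theorem \ref{thm:main},
except when $m\ge(\log n)^{1+\delta}$ with $\delta>0$ fixed. It would be
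interesting to know if $D(n,m)$ is bounded for $m\ge\log n$.

\section{The set up}

As in \cite{BP} and \cite{P}, two integers are called 2-coprime if they have no
odd prime factor in common. By an {\it $m$-progression} we mean an arithmetic
progression of $m$ positive integers with common difference 2. For odd $d$,
the number of its members divisible by $d$ is within 1 of $m/d$, and a prime
$p>m\ge2$ divides at most one member. A coprime matching of $I$ and $J$ amounts
to two 2-coprime matchings of $m$-progressions: the evens of $I$ with the odds
of $J$, and the odds of $I$ with the evens of $J$.

Let $A,B$ be $m$-progressions. The {\it degree} of a member of one of them is
the number of members of the other that are 2-coprime to it. Let $N_A(j)$ count
the members of $A$ of degree at most $j$.

\begin{proposition}
\label{prop:main}
There is a constant $c$ with the following property. Let $m$ be large and
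$\frac12(\log_2m)^{-1/3}\le\eta\le1$. If each member of $A$ has at most
$2m/(\log m)^\eta$ prime factors exceeding $m$, then
\[
N_A(j)\le\max\{j,\ 1/\eta+\log^*m+c\}\qquad(0\le j\le m/2).
\]
\end{proposition}

\begin{corollary}
The upper bound and the last assertion of Theorem \ref{thm:main} hold.
\end{corollary}
\begin{proof}
Let $\eta=\min\{\epsilon,1\}$. Since $\log m\ge\frac12\log_2n$, this is in the
range of the proposition. A number in $[n]$ has at most $\log n/\log m$
prime factors exceeding $m$, and
\[
\frac{\log n}{\log m}\le\frac{m(\log_2n)^{1-\eta}}{\log m}
\le\frac{2m}{(\log m)^\eta}.
\]
Let $A,B\subset[n]$ be $m$-progressions whose largest 2-coprime partial
matching has $m-\ell$ pairs, with $\ell\ge1$. By the defect form of Hall's
theorem, there are $S\subset A$, $T\subset B$ with $|S|+|T|=m+\ell$ and no
2-coprime pair in $S\times T$. By symmetry suppose that $|S|\le|T|$, and put
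$j=m-|T|<m/2$. Then $N_A(j)\ge|S|=j+\ell$, so the proposition gives
$j+\ell\le K$. Thus $\ell\le K$, and $S$ is a set of at most $K$ numbers
such that fewer than $|S|$ members of $B$ are 2-coprime to one of them.
Apply this to the two pairs of progressions coming from $I$ and $J$.
The condition in the theorem is clearly necessary.
\end{proof}

For Theorems \ref{thm:univ} and \ref{thm:most} we need a variant
with a hypothesis on just one of the progressions. Throughout, let
$W=(\log m)^2$.

\begin{proposition}
\label{prop:one}
Let $m$ be large, and suppose that each member of $A$ has at most $W$ odd prime
factors that divide members of $B$. If $A,B$ have no $2$-coprime matching, then
there is a set $T\subset B$ with $1\le|T|\le2W$ such that fewer than $|T|$
members of $A$ are $2$-coprime to some member of $T$.
\end{proposition}

Besides the estimates of Chebyshev and Mertens, we use two standard results.
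The first is the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}.
Take $X$ consecutive terms of an arithmetic progression and a set $P$ of primes
$p\le z$ not dividing its common difference, where $2\le z\le X$. For each
$p\in P$ remove $k_p\le k$ residue classes modulo $p$, with $k_p<p$. With
$\xi=\log X/\log z$, the number of terms remaining is
\begin{equation}
\label{eq:fl}
X\prod_{p\in P}\Big(1-\frac{k_p}p\Big)
\Big(1+O_k\big(\xi^{-\xi/2}+e^{-\sqrt{\log X}}\big)\Big).
\end{equation}
The second is the theorem of Montgomery and Vaughan \cite{MV}. Let $q$ be odd,
let $\mu=m\varphi(q)/q$, and let $Y$ count the members coprime to $q$ of an
$m$-progression whose first term is uniformly distributed modulo $q$. Then for
even $k$,
\begin{equation}
\label{eq:mv}
\EE(Y-\mu)^k\ll_k\mu^{k/2}+\mu.
\end{equation}
(It is stated in \cite{MV} for consecutive integers; divide by 2 modulo $q$.)
We also note that a set of at most $y$ primes, $y\ge3$, has
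$\sum1/p\le\log_2y+O(1)$ and $\prod(1-1/p)\gg1/\log y$.

\subsection{Sketch of the proof}

In \cite{P}, Iwaniec's sieve shows that each single number has large degree,
and this is what requires $m>c(\log n)^2$. We instead play several members of
$A$ against each other. They have few prime factors in common, so they must
divide up the primes to $m$. A simple lower bound sieve works for $s$
unless $s$ takes a substantial share of the primes above a small power of $m$,
or nearly all of the primes above some smaller cutoff, as measured by the sum of
reciprocals. Only $O(1)$ numbers can do the first. The cutoffs of numbers doing
the second are forced very far apart, which is the source of $\log^*m$.
Among $k$ numbers for which the sieve works, one has degree at least about
$m/(\log m)^{1/k}$, which is the source of $1/\epsilon$. Large sets in Hall's
theorem are handled as in \cite{P} and \cite{PS}.

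For a typical interval $I$, Proposition \ref{prop:one} lets us show that the
only obstruction that matters is a number $t\le n$ with no partner in $I$.
Such a $t$ needs a separate prime for each member of $I$ of the opposite parity
that has no small odd prime factor. So the logarithm of the least such $t$ is
essentially the smaller of two sums of logarithms of least odd prime factors.
These sums have heavy tails, and they obey a stable law.

\section{The proof of Proposition \ref{prop:main}}

We begin with large $j$. The following is essentially the last step of
\cite{P}, which in turn draws on \cite{PS}.

\begin{lemma}
\label{lem:large}
Suppose that $m$ is large and that at most $m^2/(\log_2m)^6$ pairs in
$A\times B$ have a common prime factor exceeding $m$. Then $N_A(j)\le j$ for
$m/(\log_2m)^2\le j\le m/2$.
\end{lemma}
\begin{proof}
The number of pairs with a common prime factor in $(\log m,m]$ is at most
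$\sum_{p>\log m}(2m/p)^2\ll m^2/\log m$. So, apart from at most
$2m/(\log_2m)^3=o(j)$ exceptions, each $s\in A$ shares a prime exceeding
$\log m$ with at most $m/(\log_2m)^3=o(j)$ members of $B$. Let $P$ be the
product of the odd primes up to $\log m$, and let $s_0=\gcd(s,P)$. By
inclusion-exclusion, such an $s$ has degree at least
\[
m\frac{\varphi(s_0)}{s_0}-2^{\pi(\log m)}-o(j)=m\frac{\varphi(s_0)}{s_0}-o(j).
\]
If this degree is at most $j$, then $s_0/\varphi(s_0)\ge m/(1.01j)$. Now
\[
\sum_{s\in A}\frac{s_0}{\varphi(s_0)}
=\sum_{s\in A}\sum_{d\,\mid\,s_0}\frac1{\varphi(d)}
\le\sum_{d\,\mid\,P}\frac{m/d+1}{\varphi(d)}<1.3m,
\]
since $\prod_{p>2}(1+1/(p(p-1)))<1.296$. So the number of $s\in A$ with
$s_0/\varphi(s_0)\ge m/(1.01j)$ is at most $0.3m/(m/(1.01j)-1)<0.62j$.
\end{proof}

The next lemma takes the place of Iwaniec's theorem. Let
\[
V_s(y)=\prod_{\substack{p\,\mid\,s\\2<p\le y}}\Big(1-\frac1p\Big).
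\]
For $S\subset A$ with $|S|\le\log m$, let $Q=Q(S)$ be the set of odd primes that
divide more than one member of $S$. A difference of two distinct members has at
most $\log m$ odd prime factors, so $|Q|\le(\log m)^3$.

\begin{lemma}
\label{lem:key}
Let $m$ be large and $S\subset A$ with $|S|\le\log m$. For all but at most
$\log^*m+O(1)$ members $s$ of $S$, at least $\frac14mV_s(m)$ members of $B$
share with $s$ no odd prime factor $p\le m$.
\end{lemma}
\begin{proof}
Let $R=\lfloor\log_2m\rfloor$. For integers $1\le r\le R$ put
\[
y_r=m^{e^{-r}},\qquad
\sigma_s(r)=\sum_{\substack{p\,\mid\,s\\y_r<p\le m}}\frac1p,\qquad
\Delta_s(r)=r-\sigma_s(r).
\]
Note that $e\le y_R<e^e$. By Mertens' theorem,
$\sum_{y_r<p\le m}1/p=r+O(1)$, and so
\begin{equation}
\label{eq:mono}
\Delta_s(r')\ge\Delta_s(r)-O(1)\qquad(r\le r').
\end{equation}
We also have $\sum_{q\in Q,\,q>y_r}1/q\le\log r+O(1)$. Indeed, the sum is at
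most 1 if $y_r\ge(\log m)^3$. Otherwise $r\ge\frac12\log_2m$, while the sum is
at most $\log_3m+O(1)$. Hence for distinct $s,s'\in S$,
\begin{equation}
\label{eq:two}
\Delta_s(r)+\Delta_{s'}(r)\ge r-\log r-O(1).
\end{equation}

Let $r_0$ be a large constant integer and $z=y_{r_0}$. By \eqref{eq:fl}, at least
$\frac12mV_s(z)$ members of $B$ share with $s$ no odd prime up to $z$. If
$p\mid s$ and $z<p\le m$, then \eqref{eq:fl}, applied to a progression of
$\lceil m/p\rceil$ multiples of $p$, shows that the number of these members
divisible by $p$ is
\[
\ll\frac mpV_s(\min\{z,m/p\}).
\]
The primes $p\le m/z$ thus remove $\ll mV_s(z)\sigma_s(r_0)$ members. Sort the
other primes into groups indexed by $r_0\le r\le R$. Group $r<R$ has
$y_{r+1}\le m/p<y_r$, and group $R$ has $1\le m/p<y_R$. In group $r$, Mertens'
estimates give
\[
\sum\frac1p\ll\frac{\log y_r}{\log m}=e^{-r},\qquad
V_s(m/p)\ll V_s(y_r)\ll V_s(z)e^{\sigma_s(r)}.
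\]
So the number of members of $B$ that remain is at least
\[
mV_s(z)\Big(\frac12-c_1\sigma_s(r_0)-c_1\sum_{r=r_0}^Re^{-\Delta_s(r)}\Big),
\]
where $c_1>0$ does not depend on $r_0$. Take $r_0$ so large that
$c_1\sum_{r\ge r_0}r^{-2}\le\frac18$. Then the conclusion holds for $s$ unless
\begin{enumerate}
\item[(i)] $\sigma_s(r_0)>1/(8c_1)$, or
\item[(ii)] $\Delta_s(r_s)<2\log r_s$ for some integer $r_s\in[r_0,R]$.
\end{enumerate}
Since $\sum_{s\in S}\sigma_s(r_0)\le r_0+O(1)+|S||Q|/z=O(1)$, only $O(1)$
members satisfy (i). Suppose that distinct $s,s'$ satisfy (ii), with
$r_s\le r_{s'}$. By \eqref{eq:mono} and \eqref{eq:two},
\[
2\log r_{s'}>\Delta_{s'}(r_s)-O(1)\ge r_s-3\log r_s-O(1).
\]
If $r_0$ is large enough, this gives $r_{s'}/6\ge e^{r_s/6}$. The numbers
$r_s/6$ lie in $(1,m]$, so at most $\log^*m$ members satisfy (ii).
\end{proof}

We can now prove the proposition. Let $w=2m/(\log m)^\eta$, so that
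$m/\log m\le w\le m/(\log_2m)^6$. At most $mw$ pairs have a common prime factor
exceeding $m$, so by Lemma \ref{lem:large} we may assume that
$j\le m/(\log_2m)^2$. Let $S$ consist of $\min\{N_A(j),\lfloor\log m\rfloor\}$
members of $A$ of degree at most $j$. Let $S'$ be the set of those satisfying
the conclusion of Lemma \ref{lem:key}, and let $k=|S'|$, so that
\[
|S|\le k+\log^*m+O(1).
\]
Each $s\in S'$ has $\frac14mV_s(m)\le j+w$. On the other hand,
\[
\prod_{s\in S'}V_s(m)\ge\prod_{2<p\le m}\Big(1-\frac1p\Big)
\prod_{q\in Q}\Big(1-\frac1q\Big)^k.
\]
If $k\ge1$, taking $k$th roots gives
\begin{equation}
\label{eq:k}
\frac{j+w}m\gg\frac1{(\log m)^{1/k}\log_2m}.
\end{equation}
The left side is at most $2/(\log_2m)^2$, so $k\le\log_2m$. Thus
$|S|<\lfloor\log m\rfloor$ and $N_A(j)=|S|$. This settles the case $j>w$.
If $j\le w$, then \eqref{eq:k} gives $1/k\ge\eta-2\log_3m/\log_2m$. By the lower
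bound on $\eta$, we get $k\le1/\eta+1$, and Proposition \ref{prop:main} follows.

We remark that if $A\subset[n]$ and $m\ge(\log n)^{1+\delta}$, with $\delta>0$
fixed, and $\beta=\delta/(2+2\delta)$, then the primes $p>m^{1-\beta}$ dividing
$s$ remove only $O(m^\beta\log n)=o(w)$ members of $B$. They may then be left out
of Lemma \ref{lem:key}, where only the groups $r\le\log(1/\beta)$ remain. So in
this range $\log^*n$ may be replaced with $O_\delta(1)$ in Theorem
\ref{thm:main}.

\section{The lower bound in Theorem \ref{thm:main}}

We refine the classical use of the Chinese remainder theorem to build a block
of non-coprime pairs, as in \cite{E}. We may assume that $\epsilon\le\frac12$.
Let $k=\lfloor1/\epsilon\rfloor-1$, so that $1/k\ge\epsilon+\epsilon^2$. Deal the
primes in $(3,m]$, in increasing order, cyclically into sets $P_1,\dots,P_k$.
Each has reciprocal sum at least $k^{-1}\log_2m-O(1)$. Let $E_i$ be the set of
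$y\in[2m]$ with $y\not\equiv6i\pmod p$ for all $p\in P_i$. By \eqref{eq:fl},
$|E_i|\ll m(\log m)^{-1/k}$.

We take $I=a+[2m]$ and $J=b+[2m]$, where
\[
a\equiv b\equiv3\pmod6,\qquad a\equiv b\equiv-6i\pmod p\quad(p\in P_i).
\]
To each pair $(u,v)$ of the form $(6i,y)$ or $(y,6i)$ with $y\in E_i$ we also
assign its own prime $q\in(m,m^3]$, and we require that $q\mid a+u$ and
$q\mid b+v$. The product $M$ of all of the moduli satisfies
\[
\log M\ll km(\log m)^{1-1/k}\le k(\log_2n)^{-\epsilon^2}\log n=o(\log n),
\]
using $\epsilon\ge(\log_3n)^{-1/3}$. So we may choose $a,b$ with
$I,J\subset[n]$.

None of the $k$ odd numbers $a+6i$ is coprime to a member of $J$, and none of
the $k$ odd numbers $b+6i$ is coprime to a member of $I$. Adjoining the even
members, we get sets $S\subset I$, $T\subset J$ of size $m+k$ with no coprime
pair in $S\times T$. Any bijection takes at least $2k$ members of $S$ into $T$.
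Hence $D(n,m)\ge2k>2/\epsilon-4$, completing the proof of Theorem \ref{thm:main}.

\section{The proof of Proposition \ref{prop:one}}

By Hall's theorem there are nonempty $S\subset A$, $T\subset B$ with
$|S|+|T|=m+1$ and no 2-coprime pair in $S\times T$. It suffices to show that
$|T|\le2W$, so suppose otherwise.

Given any set of at most $2(\log m)^5$ odd primes, an $m$-progression has
$\gg m/\log_2m$ members divisible by none of them. Indeed, \eqref{eq:fl} handles
the primes up to $(\log m)^7$, and the others remove $O(m/(\log m)^2)$ members.
Applying this to the odd primes that one member of $S$ shares with members of
$B$, we get $|S|>m-|T|\gg m/\log_2m$.

Call an odd prime {\it popular} if it divides at least $|T|/W$ members of $T$.
By the pigeonhole principle, each member of $S$ has a popular prime factor.
A popular prime divides $t-t'$ for at least $|T|^2/(2W^2)$ ordered pairs of
distinct $t,t'\in T$, and each such difference has at most $\log m$ odd prime
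factors. So there are at most $2W^2\log m=2(\log m)^5$ popular primes, and
$|T|>m-|S|\gg m/\log_2m$.

Thus $j=\min\{|S|,|T|\}-1$ is in the range of Lemma \ref{lem:large}. That lemma
applies to both $A$ and $B$, since at most $mW$ pairs have a common prime factor
exceeding $m$. But the smaller of $S,T$ consists of $j+1$ numbers of degree at
most $j$, a contradiction.

\section{The proof of Theorem \ref{thm:univ}}

Let $I=a+[2m]$, with $a$ a uniformly random integer in $[0,n-2m]$. Write
$A_1=\{a+1,a+3,\dots\}$ and $A_2=\{a+2,a+4,\dots\}$ for its two
$m$-progressions. Let $\tau(I)$ be the least positive integer with no partner in
$I$, or $\infty$ if there is none. If $\tau(I)\le n$, then $I$ is not universal.

\begin{lemma}
\label{lem:law}
Suppose that $m\asymp\log n/\log_2n$, and let $\lambda=2e^{-\gamma}m$. Then
\[
\frac{\log\tau(I)}\lambda-\log\frac\lambda{\log m}-1+\gamma
\]
converges in distribution to the minimum of two independent copies of $\Lambda$.
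\end{lemma}
\begin{proof}
Let $p(s)$ be the least odd prime factor of $s$, or $\infty$ if there is none.
Call $s$ {\it rough} if $p(s)>2m$. Put $u_0=\log2m$ and, for $\nu=1,2$,
\[
C_\nu=\sum_{\substack{s\in A_\nu\\s~{\rm rough}}}\log p(s),\qquad
R_\nu(u)=\#\{s\in A_\nu:p(s)>e^u\}.
\]
Also put
\[
V(u)=\prod_{2<p\le e^u}\Big(1-\frac1p\Big)
=\frac{2e^{-\gamma}}u\Big(1+O\Big(\frac1u\Big)\Big).
\]
The product $d$ of the odd primes up to $2m$ is $n^{o(1)}$, so $a$ is
asymptotically uniform modulo $d$.

We first show that with probability $1-o(1)$,
\begin{equation}
\label{eq:tau}
\log\tau(I)=\min\{C_1,C_2\}+o(m).
\end{equation}
If $t$ has no partner in $I$, it shares an odd prime with each member of the
progression $A_\nu$ of opposite parity. These primes are distinct for distinct
rough members, so $\log t\ge C_\nu$. Conversely, if $C_\nu<\infty$, multiply
together the odd primes up to $m/\log m$ and the numbers $p(s)>m/\log m$ for
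$s\in A_\nu$, and double the product if $A_\nu$ consists of odd numbers. The
result has no partner in $I$. The expected number of $s\in I$ with
$m/\log m<p(s)\le2m$ is $O(m\log_2m/(\log m)^2)$. So Markov's inequality gives
\eqref{eq:tau}.

The positions of the rough members depend only on $a$ modulo $d$. By
\eqref{eq:mv} with $k=2$, with probability $1-o(1)$ we have
\begin{equation}
\label{eq:rough}
R_\nu(u_0)=mV(u_0)(1+O(m^{-1/3}))\qquad(\nu=1,2).
\end{equation}
Condition on a class of $a$ modulo $d$ for which \eqref{eq:rough} holds; all
estimates below are uniform in the class. Let $k$ be fixed, let $s_1,\dots,s_k$
be rough members in distinct given positions, and let $u_0\le u_i\ll m$. The $s_i$
are incongruent modulo each prime $p>2m$, and
$1-k_p/p=(1-1/p)^{k_p}(1+O(p^{-2}))$ for $k_p\le k$. So \eqref{eq:fl}, with
$\xi\gg\log_2n$, gives
\begin{equation}
\label{eq:ind}
\PP\big(p(s_i)>e^{u_i}\hbox{ for }1\le i\le k\big)
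=\Big(1+O\Big(\frac1m\Big)\Big)\prod_{i=1}^k\frac{V(u_i)}{V(u_0)}.
\end{equation}

Fix $0<\delta<1$, and write $v_+=\max\{v,0\}$. We have
\[
C_\nu=u_0R_\nu(u_0)+\int_{u_0}^{\delta\lambda}R_\nu(u)\,du
+\lambda\sum_{s\in A_\nu}\Big(\frac{\log p(s)}\lambda-\delta\Big)_+.
\]
The first term is $\lambda+o(\lambda)$. By \eqref{eq:rough} and \eqref{eq:ind},
for $u_0\le u\le\lambda$ the variable $R_\nu(u)$ has mean
$(\lambda/u)(1+O(1/u+m^{-1/3}))$ and variance $O(\lambda/u)$. So the integral has
mean $\lambda\log(\delta\lambda/\log m)+o(\lambda)$. By Minkowski's inequality,
its standard deviation is
$\ll\int_0^{\delta\lambda}(\lambda/u)^{1/2}du\ll\delta^{1/2}\lambda$. Thus
\begin{equation}
\label{eq:C}
\frac{C_\nu}\lambda-\log\frac\lambda{\log m}-1+\gamma
=\gamma+\log\delta+\sum_{s\in A_\nu}\Big(\frac{\log p(s)}\lambda-\delta\Big)_+
+{\mathcal E}_\nu,
\end{equation}
where $\EE\,{\mathcal E}_\nu^2\ll\delta+o(1)$.

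Fix $v_1,\dots,v_k>0$ and $\nu_1,\dots,\nu_k\in\{1,2\}$. By \eqref{eq:rough} and
\eqref{eq:ind}, the expected number of $k$-tuples of distinct $s_i\in A_{\nu_i}$
with $\log p(s_i)>v_i\lambda$ for all $i$ tends to $1/(v_1\cdots v_k)$. By the
method of factorial moments, the two sets $\{\log p(s)/\lambda:s\in A_\nu\}$
converge to independent Poisson processes $\Pi_\nu$ on $(0,\infty)$ with
intensity $dv/v^2$. The case $k=1$ also shows that the probability of a point
above $v$ is at most $2/v+o(1)$. So without the term ${\mathcal E}_\nu$, the
right sides of \eqref{eq:C} converge jointly to the independent variables
\[
Z_\nu(\delta)=\gamma+\log\delta+\sum_{v\in\Pi_\nu}(v-\delta)_+.
\]
For purely imaginary $\theta\ne0$, we have $\EE\,e^{-\theta Z_\nu(\delta)}=e^\psi$,
where
\begin{align*}
\psi&=-\theta(\gamma+\log\delta)
-\int_\delta^\infty\big(1-e^{-\theta(v-\delta)}\big)\frac{dv}{v^2}\\
&=-\theta(\gamma+\log\delta)
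-\theta e^{\theta\delta}\int_\delta^\infty e^{-\theta v}\,\frac{dv}v.
\end{align*}
As $\delta\to0$ the last integral is $-\gamma-\log(\theta\delta)+o(1)$, so
$\psi\to\theta\log\theta$. That is, $Z_\nu(\delta)$ converges in distribution to
$\Lambda$. Let $n\to\infty$ and then $\delta\to0$ in \eqref{eq:C}, and use
\eqref{eq:tau}.
\end{proof}

\begin{lemma}
\label{lem:only}
Let $m_0=\lfloor\log n/(2\log_2n)\rfloor$. Uniformly for
$m_0\le m\le(\log n)^3$, the probability that $\tau(I)>n$ and $I$ is not
universal is $o(1)$.
\end{lemma}
\begin{proof}
Let $\omega(s)$ count the distinct prime factors of $s$. Since
$\sum_{s\le n}2^{\omega(s)}\ll n\log n$, the probability that some $s\in I$ has
$\omega(s)>W$ is $\ll2^{-W}m\log n=o(1)$. Discard this event.

Let $I'=a+[2m_0]$. In this proof the word rough and the numbers $d,u_0$ refer to
$m_0$ in place of $m$. As before, condition on a class of $a$ modulo $d$
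for which \eqref{eq:rough} holds for $I'$. For $u$ in
$H=[m_0^{1/2},m_0^{3/4}]$, let $F_\nu(u)$ count the rough members of
$A_\nu\cap I'$ with exactly one distinct odd prime factor up to $e^u$.
Let $2m_0<p\le e^u$. By \eqref{eq:fl}, the probability that $p$ is the only odd
prime up to $e^u$ dividing a given rough member is
\[
\Big(1+O\Big(\frac1{m_0}\Big)\Big)\frac{V(u)}{pV(u_0)}.
\]
For two rough members and two distinct primes, \eqref{eq:fl} gives the product
of two such expressions; for equal primes the probability is 0. Now
$\sum_{2m_0<p\le e^u}1/p\asymp\log m_0$. So $F_\nu(u)$ has mean
$\asymp m_0(\log m_0)/u$ and variance $\ll m_0(\log m_0)/u$. By the inequalities
of Minkowski and Chebyshev, with probability $1-o(1)$,
\begin{equation}
\label{eq:F}
\int_HF_\nu(u)\,du\gg m_0(\log m_0)^2\gg\log n\log_2n\qquad(\nu=1,2).
\end{equation}

Suppose that \eqref{eq:F} holds, that $\tau(I)>n$, and that $I$ has no coprime
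matching with some $J\subset[n]$. Proposition \ref{prop:one}, with $A=A_\nu$ for
some $\nu$, gives a set $T\subset J$, and $|T|\ge2$ since $\tau(I)>n$. Take
distinct $t,t'\in T$. All but at most $2W$ members of $A_\nu$ share an odd prime
with $t$ and an odd prime with $t'$. Since $|t-t'|<(2m_0)^4$, at most 3 primes
exceeding $2m_0$ divide both $t$ and $t'$, and each divides at most one member
of $I'$. So all but at most $2W+3$ rough members $s$ of $A_\nu\cap I'$ have at
least two distinct odd prime factors dividing $tt'$. Let $q(s)$ be the largest
of these. The primes $q(s)$ are distinct, and $q(s)>e^u$ if $s$ is counted by
$F_\nu(u)$. Hence
\[
2\log n\ge\sum_s\log q(s)\ge\int_H\big(F_\nu(u)-2W-3\big)\,du,
\]
which contradicts \eqref{eq:F} for large $n$.
\end{proof}

To prove the theorem, first suppose that $x$ is bounded. Then
$\lambda\sim\log n/\log_2n$ and $m\ge m_0$, and
\[
\frac{\log n}\lambda-\log\frac\lambda{\log m}-1+\gamma=x+o(1).
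\]
So the two lemmas give
\[
U(n,m)=\PP(\tau(I)>n)+o(1)=\PP(\Lambda>x)^2+o(1).
\]
Next, $\tau(a+[2m])$ is nondecreasing in $m$, and for $m\le(\log n)^3$ the
distribution of $a$ is within $o(1)$ of the uniform distribution on $[0,n]$.
Comparing with bounded values of $x$, we see that in this range
$\PP(\tau(I)>n)$ tends to 0 if $x\to\infty$ and to 1 if $x\to-\infty$. In the
first case $U(n,m)\to0$, and in the second $U(n,m)\to1$ by Lemma \ref{lem:only}.
Finally, if $m>(\log n)^3$, then $x\to-\infty$ and $U(n,m)=1$ by Theorem A.
Any sequence of pairs $(n,m)$ with $n\to\infty$ has a subsequence falling under
one of these cases, so the estimate is uniform.

\section{The proof of Theorem \ref{thm:most}}

Let $J$ be a uniformly random interval in $[n]$ of length $2m$. For any
$q\le n$, and $m\le(\log n)^3$, the least even member of $J$ lies in a given
class modulo $q$ with probability $O(1/q)$, and so does the least odd member.

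Suppose that $m/\log_2n\to0$. Let $I$ contain the product $s$ of the primes up
to $\frac12\log n$. The expected number of partners of $s$ in $J$ is
$\ll m\varphi(s)/s\ll m/\log_2n=o(1)$, which proves the second assertion.

Now suppose that $m/\log_2n\to\infty$, and let $I$ be arbitrary. By Theorem A we
may assume that $m\le(\log n)^3$. There are $O((\log n)^4)$ primes dividing
members of $I$, so their reciprocal sum is at most $\log_3n+O(1)\le2\log m$.
With $\ell=\lfloor W\rfloor$, the number of integers in $[n]$ divisible by at
least $\ell$ of them is at most $n(2\log m)^\ell/\ell!=o(n/m)$. So with
probability $1-o(1)$, Proposition \ref{prop:one} applies with $A\subset J$ and
$B\subset I$. In that event there is a coprime matching, unless some member of
$I$ has no partner in $J$, or two members of $I$ each have fewer than $2W$.

For $s\in I$ with odd part $q$, let $\mu_s=m\varphi(q)/q\gg m/\log_2n$. By
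\eqref{eq:mv} with $k=6$, the probability that $s$ has fewer than $\mu_s/2$
partners in $J$ is $O(\mu_s^{-3})$. Distinct $s,s'\in I$, with odd parts $q,q'$,
have $g=\gcd(q,q')<2m$, so
\[
\mu_s\mu_{s'}=m^2\,\frac{\varphi(qq')}{qq'}\,\frac{\varphi(g)}g
\gg\frac{m^2}{\log_2n\log_2m}\ge\frac m{\log_2m}.
\]
Thus at most one $s\in I$ has $\mu_s<m^{2/5}$, and
\[
\sum_{s\in I}\mu_s^{-3}\ll m^{-1/5}+\Big(\frac{\log_2n}m\Big)^3=o(1).
\]
So with probability $1-o(1)$, every member of $I$ has a partner in $J$, and all
but at most one have at least $\frac12m^{2/5}>2W$ partners. This completes the
proof.

\begin{thebibliography}{99}

\bibitem{BP} T. Bohman and F. Peng, Coprime mappings and lonely runners,
Mathematika {\bf68} (2022), 784--804.

\bibitem{E} P. Erd\H os, On an elementary problem in number theory,
Canad. Math. Bull. {\bf1} (1958), 5--8.

\bibitem{F} K. Ford, B. Green, S. Konyagin, J. Maynard, and T. Tao,
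Long gaps between primes, J. Amer. Math. Soc. {\bf31} (2018), 65--105.

\bibitem{HR} H. Halberstam and H.-E. Richert, {\it Sieve Methods},
Academic Press, London, 1974.

\bibitem{I} H. Iwaniec, On the problem of Jacobsthal,
Demonstratio Math. {\bf11} (1978), 225--231.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, On the distribution of reduced
residues, Ann. of Math. (2) {\bf123} (1986), 311--333.

\bibitem{O} OpenAI, A quadratic bound for Jacobsthal's function, preprint, 2026,
github.com/openai/math.

\bibitem{Pe} F. Peng, Reflections and lonely runners, arXiv:2612.20846.

\bibitem{P} C. Pomerance, Coprime matchings, Integers {\bf22} (2022), \#A2.

\bibitem{PS} C. Pomerance and J. L. Selfridge, Proof of D. J. Newman's coprime
mapping conjecture, Mathematika {\bf27} (1980), 69--83.

\end{thebibliography}

\end{document}
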